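\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\sh}{\mathbin{\#}}
\newcommand{\wh}{\widehat}

\begin{document}
\title{A short proof of Brown's theorem on a conjecture of Dao-Kurano}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
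We give a short proof of Brown's theorem that, over a complex isolated hypersurface singularity, Hochster's theta pairing vanishes on modules of at most half the dimension. We write the pairing as the degree of a matrix-valued map on a sphere, and we deform that map to a constant.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Suppose $A$ is a local hypersurface ring whose punctured spectrum is regular, that is, an isolated hypersurface singularity. For finitely generated $A$-modules $M$ and $N$, the modules $\Tor_i^A(M,N)$ with $i$ large have finite length and depend only on the parity of $i$. Writing $l$ for length, one can therefore make the following definition, due to Hochster \cite{Hoc81}.

\begin{defn}
The \emph{theta pairing} of $M$ and $N$ is the integer
$$\theta(M,N) := l(\Tor^A_{2i}(M,N)) - l(\Tor^A_{2i+1}(M,N)) \qquad (i \gg 0).$$
\end{defn}

Vanishing theorems for $\theta$ have been obtained by geometric, topological and categorical methods; see Moore-Piepmeyer-Spiroff-Walker (\cite{MPSW11}), Buchweitz-van Straten (\cite{BvS12}), Polishchuk-Vaintrob (\cite{PV12}) and Walker (\cite{Wal17}). We are concerned with the following prediction.

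\begin{conj}[Dao-Kurano, \cite{DK14} Conjecture 3.1 (3)]
\label{conj}
With $A$, $M$ and $N$ as above, $\theta(M,N)$ vanishes whenever $\dim(M) \le \frac{1}{2}\dim(A)$.
\end{conj}

Dao-Kurano settle the graded case, and also the case of excellent rings of equal characteristic $0$ and dimension at most $6$. Our purpose is to give a simpler proof of the case established by Brown:

\begin{thm}[Brown, \cite{Bro16}]
\label{main}
Let $Q$ be the localization of $\C[x_1, \dots, x_n]$ at the origin, and let $f$ be a polynomial vanishing at the origin such that $R := Q/(f)$ has an isolated singularity. Then $\theta(M,N) = 0$ for all finitely generated $R$-modules $M$ and $N$ with $\dim(M) \le \frac{n-1}{2}$.
\end{thm}

Brown starts from a result of \cite{BvS12}, proved with higher algebraic $K$-theory, by which $\theta$ factors through the topological $K$-theory of the Milnor fiber. He then compares algebraic and topological Adams operations, and concludes with the Gillet-Soul\'e weight decomposition and the Chern character. Brown-Walker refine the theorem by the same method (\cite{BW19} Section 8.2).

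The proof below uses none of these tools. Let $(\alpha, \beta)$ be a matrix factorization of a high syzygy of $N$, and let $S$ be a small sphere about the origin. The matrix $\alpha + \beta^*$ is invertible on the closed Milnor fiber $\{x \in S : f(x) \ge 0\}$, which is $(n-2)$-connected. The support of $M$ meets $S$ in a subset of this fiber of real dimension at most $n-2$, so $\alpha + \beta^*$ is null-homotopic on that subset. We show directly that this forces $\theta(M,N) = 0$. Besides basic commutative algebra and topology, we quote three classical results:
\begin{itemize}
\item Bott's computation of $\pi_{2n-1}(\GL_r(\C))$, with its generator (Theorem~\ref{bott});
\item Milnor's connectivity theorem (Theorem~\ref{connected});
\item the triangulability and local conic structure of real algebraic sets.
\end{itemize}

\begin{rem}
The idea of deducing the vanishing of $\theta$ from the topology of the Milnor fiber comes from \cite{BvS12}. The work closest to ours in technique is that of Shoemaker (\cite{Sho26}). He uses the matrix $\alpha - \beta^*$ to express the Euler pairing of matrix factorizations as a product in topological $K$-theory, and he extends the Baum-Fulton-MacPherson Riemann-Roch theorem to two-periodic complexes. Proposition~\ref{index} is in essence the local case of that extension, and we prove it from scratch. What we add is the deformation in Proposition~\ref{formula} and the contraction in Section~\ref{proof}, which together replace the Adams operations.
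\end{rem}

Section~\ref{top} sets up the degree, and Section~\ref{complexes} identifies it with an Euler characteristic. Section~\ref{theta} gives a formula for $\theta$ as a degree, from which Theorem~\ref{main} is deduced in Section~\ref{proof}.

\section{Degrees of operators on a sphere}
\label{top}
Throughout, \emph{graded} means $\Z/2$-graded, $V^+$ and $V^-$ are the even and odd parts of $V$, and $S \subseteq \C^n$ is a sphere centered at the origin. The constructions in this section go back to Atiyah-Bott-Shapiro (\cite{ABS64}).

\subsection{The degree}
Let $V$ be a finite-dimensional graded Hermitian vector space. For an odd operator $d$ on $V$, put $\wh d := d + d^*$. We call $d$ \emph{exact} if its kernel equals its image.

\begin{lem}
\label{invertible}
Suppose $d^2$ is a scalar $c$. If $c \notin (-\infty, 0]$, or if $d$ is exact, then $\wh d$ is invertible.
\end{lem}

\begin{proof}
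Suppose $dv = -d^*v$ with $v \ne 0$. Then $c|v|^2 = \langle dv, d^*v \rangle = -|dv|^2$, so $c \in (-\infty, 0]$. If $d$ is exact, then $c = 0$, and so $dv = d^*v = 0$. Thus $v$ both lies in and is orthogonal to the image of $d$, which is impossible.
\end{proof}

An odd self-adjoint operator on $V$ is determined by its component $V^- \to V^+$, which is an arbitrary linear map; we call this component its \emph{block}. By a \emph{family} we mean a continuous map from $S$ to the odd self-adjoint operators on $V$. The block of an everywhere invertible family is a map $S \to \GL_r(\C)$, where $r = \dim V^+ = \dim V^-$. For example, the Koszul differential $\kappa(x)$ of $x_1, \dots, x_n$ on $\bigwedge \C^n$ is exact for $x \ne 0$, so $\wh\kappa$ is an invertible family.

\begin{thm}[\cite{Bot59}; \cite{ABS64} Section 11]
\label{bott}
The group $\varinjlim_r \pi_{2n-1}(\GL_r(\C))$ is infinite cyclic, and the block of $\wh\kappa$ represents a generator.
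\end{thm}

Hence each invertible family $a$ has a \emph{degree} $\deg(a) \in \Z$, the class of its block, normalized by $\deg(\wh\kappa) = 1$. The degree is unchanged by homotopies through invertible families, additive on direct sums, and zero on constant families.

\subsection{Products}
For odd operators $a$ on $V$ and $b$ on $W$, define an odd operator on $V \otimes W$ by
$$a \sh b := a \otimes 1 + \gamma \otimes b,$$
where $\gamma = \pm 1$ on $V^\pm$. We use the same notation for graded modules. The two summands anticommute, so
\begin{equation}
\label{square}
(a \sh b)^2 = a^2 \otimes 1 + 1 \otimes b^2.
\end{equation}
If $a$ and $b$ are self-adjoint, then so is $a \sh b$, and both terms on the right are positive semidefinite. In that case \emph{$a \sh b$ is invertible as soon as one of $a$, $b$ is.}

\begin{lem}
\label{vanishing}
Let $a$ and $b$ be families on $\C^r \oplus \C^r$ and $W$ respectively, and let $Y \subseteq S$ be closed, possibly empty. Suppose that $b$ is invertible on $S \setminus Y$, and that the block of $a$ restricts to a null-homotopic map $Y \to \GL_r(\C)$. Then $\deg(a \sh b) = 0$.
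\end{lem}

\begin{proof}
Since $\GL_r(\C)$ is path connected, we may take the null-homotopy to end at the identity matrix. Apply the Tietze extension theorem, entry by entry, to the closed subset $(Y \times [0,1]) \cup (S \times \{0,1\})$ of $S \times [0,1]$. This gives a homotopy of families $a_t$, each invertible on $Y$, such that $a_0 = a$ and the block of $a_1$ is the identity on all of $S$. The families $a_t \sh b$ and $a_1 \sh tb$, for $t \in [0,1]$, are everywhere invertible. They join $a \sh b$ to the constant family $a_1 \sh 0$.
\end{proof}

\section{Euler characteristics of periodic complexes}
\label{complexes}
Let $Q$ be as in Theorem~\ref{main}. We regard its elements as functions near the origin. Each argument below involves finitely many of them, and $S$ is always taken sufficiently small. We give each graded free module a homogeneous basis, declared to be orthonormal, so that its endomorphisms can be evaluated at points of $S$ and have adjoints there.

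\begin{defn}
A \emph{periodic complex} is a graded $Q$-module $C$ with an odd endomorphism $d$ such that $d^2 = 0$. If its homology has finite length, we set $\chi(C) := l(H^+(C)) - l(H^-(C))$. If, in addition, $C$ is free of finite rank, we call $C$ \emph{admissible}.
\end{defn}

Over a regular ring of finite dimension, an exact periodic complex of finitely generated free modules is contractible: its modules of cycles are arbitrarily high syzygies, hence projective. If $C$ is admissible, this applies to $C[1/x_i]$, so a power of each $x_i$ is null-homotopic on $C$. Thus $d(x)$ is exact for all small $x \ne 0$, and Lemma~\ref{invertible} lets us define
$$\deg(C) := \deg(\wh d\,).$$
This number does not change when $d|_S$ is deformed through exact operators. In particular, it is independent of the radius of $S$. It is also independent of the basis, because a change of basis is invertible on the whole ball, and so can be deformed to the identity.

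\begin{prop}
\label{index}
If $C$ is admissible, then $\deg(C) = \chi(C)$.
\end{prop}

\begin{proof}
\emph{Step 1: additivity.} Let $0 \to C' \to C \to C'' \to 0$ be an exact sequence of admissible complexes. Splitting it as a sequence of graded modules, write $d = \left(\begin{smallmatrix} d' & u \\ 0 & d'' \end{smallmatrix}\right)$. Scaling $u$ to zero preserves exactness on $S$, so $\deg(C) = \deg(C') + \deg(C'')$. An exact admissible complex is contractible, so its $\wh d$ is invertible on the whole ball and has degree $0$. Applying both facts to the cone of the identity, we see that the shift $C[1]$ has degree $-\deg(C)$.

\emph{Step 2: resolving the homology.} Let $H := H(C)$, and let $K$ be the Koszul resolution of the residue field of $Q$. The horseshoe lemma, applied to composition series of $H^+$ and $H^-$, builds from copies of $K$ a free resolution
$$0 \to L_n \xrightarrow{\partial} \cdots \xrightarrow{\partial} L_0 \to H \to 0.$$
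Grade the $L_i$ so that all these maps, including the last, are odd, and put $L := L_0 \oplus \dots \oplus L_n$. The periodic complex $(L, \partial)$ is an iterated extension of $l(H^-)$ copies of $K$ and $l(H^+)$ copies of $K[1]$. As $\deg(K) = 1$, Step 1 gives $\deg(L, \partial) = -\chi(C)$.

\emph{Step 3: killing the homology.} Put $C_{-1} := C$ and $L_{-1} := H$. For $0 \le i \le n$, we extend the differential of $C_{i-1}$ to $C_i := C_{i-1} \oplus L_i$ so that projection to $L_i$ identifies $H(C_i)$ with $\ker(L_i \to L_{i-1})$. By induction, the resolution provides an odd surjection $L_i \to H(C_{i-1})$. Lift it to an odd map from $L_i$ to the cycles of $C_{i-1}$, and let this be the differential on $L_i$. The long exact sequence of $0 \to C_{i-1} \to C_i \to (L_i, 0) \to 0$ shows that $H(C_i)$ is as claimed.

In particular, $C_n$ is exact. So the quotient $C_n/C = L$ is admissible, and it has degree $-\deg(C)$ by Step 1. Its differential has the form $\partial + \delta_2 + \dots + \delta_n$, where $\delta_j$ maps $L_i$ to $L_{i-j}$. Consider
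$$\delta(t) := \partial + t\delta_2 + \dots + t^{n-1}\delta_n, \qquad t \in [0,1].$$
For $t > 0$ we have $t\,\delta(t) = g^{-1}\delta(1)g$, where $g$ is multiplication by $t^i$ on $L_i$. Hence $\delta(t)$ is exact on $S$ for $t > 0$, and so is $\delta(0) = \partial$. Therefore $-\deg(C) = \deg(L, \partial) = -\chi(C)$.
\end{proof}

\begin{rem}
Up to a shift, $C_n/C$ is a free flag resolution of $C$ built on a resolution of its homology, as in Brown-Erman (\cite{BE21} Theorem 3.2).
\end{rem}

\section{The theta pairing as a degree}
\label{theta}
Let $f$ and $R$ be as in Theorem~\ref{main}, and assume that $R$ is not regular.

\subsection{The Milnor fiber}
The polynomial $f$ is constant on each irreducible component of its critical locus. The components through the origin therefore lie in the singular locus of $f = 0$, so the origin is an isolated critical point of $f$. Set
$$F := \{x \in S : f(x) \in [0, \infty)\}.$$

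\begin{thm}[\cite{Mil68} Lemmas 6.1 and 6.4]
\label{connected}
If $n \ge 2$ and $S$ is sufficiently small, then $F$ is an $(n-2)$-connected manifold with boundary. Its interior is the Milnor fiber $\{x \in S : f(x) > 0\}$.
\end{thm}

\subsection{Matrix factorizations}
\label{mf}
Let $M$ and $N$ be nonzero finitely generated $R$-modules, with $N$ maximal Cohen-Macaulay. We recall two constructions from \cite{Eis80}, Sections 5--7.

The module $N$ has a $Q$-free resolution $0 \to E^- \xrightarrow{\alpha} E^+ \to N \to 0$, where $E^+$ and $E^-$ have the same rank $r$. As $fN = 0$, there is a map $\beta: E^+ \to E^-$ with $\alpha\beta = f$ and $\beta\alpha = f$. Together $\alpha$ and $\beta$ form an odd endomorphism $e$ of $E := E^+ \oplus E^-$ with $e^2 = f$. The block of $\wh e$ is $\alpha + \beta^*$. Modulo $f$, the maps $\alpha$ and $\beta$ give a two-periodic $R$-free resolution of $N$, so
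\begin{equation}
\label{tor}
\theta(M,N) = \chi(E \otimes_Q M).
\end{equation}

\begin{lem}
\label{fiber}
The family $\wh e$ is invertible at each $x \in S$ with $f(x) \notin (-\infty, 0)$. In particular, it is invertible on $F$.
\end{lem}

\begin{proof}
By Lemma~\ref{invertible}, it is enough to show that $e(x)$ is exact when $f(x) = 0$. Differentiating $e^2 = f$ gives $e\,\frac{\partial e}{\partial x_i} + \frac{\partial e}{\partial x_i}\,e = \frac{\partial f}{\partial x_i}$, and the right-hand side is nonzero at $x$ for some $i$.
\end{proof}

Next, let $(P, \partial)$ be a finite $Q$-free resolution of $M$. There are endomorphisms $\sigma_1, \sigma_2, \dots$ of $P$, with $\sigma_i$ raising homological degree by $2i-1$, such that
$$\sigma(t) := \partial + t\sigma_1 + t^2\sigma_2 + \cdots \quad \text{satisfies} \quad \sigma(t)^2 = -tf.$$
These are the higher homotopies of Shamash (\cite{Sha69}; \cite{Eis80} Theorem 7.1). To construct them, let $\sigma_1$ be a null-homotopy of $-f$. For $i \ge 2$, the map $-\sum_{0<j<i} \sigma_j\sigma_{i-j}$ commutes with $\partial$ by induction and has positive degree. It is therefore null-homotopic, and we let $\sigma_i$ be a null-homotopy.

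\subsection{The formula}
Since $f$ is null-homotopic on $P$, the operator $\partial(x)$ is exact wherever $f(x) \ne 0$. With Lemma~\ref{fiber}, this shows that the family $\wh e \sh \wh\partial$ is invertible.

\begin{prop}
\label{formula}
$\theta(M,N) = \deg(\wh e \sh \wh\partial)$.
\end{prop}

\begin{proof}
Let $C := E \otimes_Q P$ and $d := e \sh \sigma(1)$. By (\ref{square}), $d^2 = f - f = 0$. The augmentation $P \to M$ induces a surjection of periodic complexes $C \to E \otimes_Q M$, and we claim that its kernel $J$ is exact. Indeed, $J$ is exact for $\gamma \otimes \partial$, and no other term of $d$ lowers the homological degree in $P$. The lowest component of a $d$-cycle $z \in J$, say in degree $j$, is thus equal to $(\gamma \otimes \partial)y$ for some $y \in J$ of degree $j+1$. The cycle $z - dy$ lives in degrees greater than $j$. As $P$ is bounded, repeating this proves the claim.

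So $C$ is admissible, and (\ref{tor}) and Proposition~\ref{index} give
$$\theta(M,N) = \chi(C) = \deg\big(\wh e \sh \wh{\sigma(1)}\big).$$
It remains to check that $\wh e \sh \wh{\sigma(t)}$ is invertible at every $x \in S$, for all $t \in [0,1]$. The case $t = 0$ was noted above, so let $t > 0$. If $f(x) \notin (-\infty, 0)$, the first factor is invertible by Lemma~\ref{fiber}. Otherwise $-tf(x) > 0$, and the second factor is invertible by Lemma~\ref{invertible}.
\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{proof}
\begin{proof}[Proof of Theorem~\ref{main}]
Replacing $N$ by a syzygy changes only the sign of $\theta(M,N)$. The pairing vanishes if $R$ is regular or if one of the modules is zero. So we may assume that we are in the setting of Section~\ref{mf}.

Let $I$ be the annihilator of $M$ in $\C[x_1, \dots, x_n]$, let $Z \subseteq \C^n$ be its zero set, and put $Y := Z \cap S$. The ideal $I$ has finitely many generators, each null-homotopic on $P$. Hence $\partial(x)$ is exact, and $\wh\partial(x)$ is invertible, for $x \in S \setminus Y$. Since $f \in I$, we have $Y \subseteq F$.

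Near the origin, $Z$ has real dimension $2\dim(M)$ and is a cone over the compact real algebraic set $Y$, which can be triangulated (\cite{BCR98} Theorems 9.3.6 and 9.2.1). Thus $Y$ is either empty or a finite simplicial complex of dimension
$$2\dim(M) - 1 \le n-2.$$
By Theorem~\ref{connected}, the inclusion $Y \to F$ is null-homotopic. By Lemma~\ref{fiber}, the block of $\wh e$ maps $F$ into $\GL_r(\C)$, so its restriction $Y \to \GL_r(\C)$ is null-homotopic too. Proposition~\ref{formula} and Lemma~\ref{vanishing} now give
$$\theta(M,N) = \deg(\wh e \sh \wh\partial) = 0. \qedhere$$
\end{proof}

\end{document}
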